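\documentclass[10pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\E}{\mathrm{e}}
\newcommand{\D}{\mathrm{d}}
\newcommand{\RR}{\mathbb{R}}

\begin{document}

\title{\bf Steady water waves with counter-currents exist \\ below the critical value of the total head}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Steady gravity waves with vorticity are studied in a channel of finite depth, counter-currents being allowed. No shear flow has total head less than a critical value $r_c$, which depends only on the vorticity distribution between the bottom and surface values of the stream function. Kozlov and Kuznetsov asked whether a shear flow is the only solution when the head equals $r_c$. It is shown that, whatever distribution is prescribed between these two values, it has an extension for which Stokes waves exist at $r_c$ and on an interval below it. The exact lower bound for the head over all extensions is found; it is zero when the prescribed vorticity is zero. The waves may have any depth compatible with Bernoulli's law and the vertical balance of momentum, and their flow force is negative. Thus the bounds of Benjamin and Lighthill do not extend to general flows with counter-currents.
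\end{abstract}

\section{Introduction}

A basic principle of hydraulics says that a horizontal channel cannot carry a given discharge unless the total head is at least that of the critical stream. For steady waves this principle is part of the conjecture of Benjamin and Lighthill \cite{BL}. According to it, the head and the flow force of every wave lie in a cusped region whose boundary represents uniform streams and whose tip represents the critical one. For irrotational waves, bounds of this kind were proved in \cite{KN1,Ben,KK0}.

The study of the rotational case goes back to Keady and Norbury \cite{KN2}. Kozlov, Kuznetsov and Lokharu \cite{KKL} proved that the head of a unidirectional flow with waves exceeds the critical value, and Lokharu \cite{Lo} established the bounds on the flow force for such flows. Waves with counter-currents are known to be abundant (see, for example, \cite{Wah,EEW,CSV,WW}), but for them lower bounds on the head were obtained only under extra assumptions on the vorticity or the stream function; see \cite{KK1,KK2}. Kozlov and Kuznetsov ended their paper \cite{KK} on shear flows with still free surface by asking whether, in the general problem, the critical head admits anything other than a shear flow.

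The aim of this paper is to show that it does, and to find the bound that replaces the critical one. We construct symmetric periodic waves with one crest per period whose head is less than that of every shear flow having the same vorticity distribution. This can be done for any distribution prescribed on the range of values taken by the stream function of a unidirectional flow. To our knowledge, no waves at or below the critical head were known before.

Each wave contains a submerged row of strong counter-rotating vortices. Throughout a layer around this row, the horizontally averaged flow does not feel the prescribed part of the vorticity, and so the layer can join two shear flows that could not be joined otherwise. An explicit row in an unbounded fluid was found by Mallier and Maslowe \cite{MM}. We need a different one, and obtain it by the symmetrization method used for strips in \cite{BBT,Es}. Its non-degeneracy comes from a spectral gap, a device familiar from \cite{Mi}. Localized vortices have been placed under a free surface, for other purposes, in \cite{EWZ,WYZ}. As in \cite{EWZ}, the vertical translation of the vortex gives rise to a solvability condition.

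\subsection{Statement of the problem}

We use the non-dimensional formulation of \cite{KK}, in which the rate of flow and the acceleration due to gravity are equal to one. The water occupies $D=\{x\in\RR,\ 0<y<\eta(x)\}$, where $\eta\in C^1(\RR)$ is positive, and its velocity is $(\psi_y,-\psi_x)$ with $\psi\in C^2(D)\cap C^1(\bar D)$. Given a Lipschitz function $\omega$ on $\RR$ (the vorticity distribution) and a number $r$ (the total head), the problem reads
\begin{align}
& \psi_{xx}+\psi_{yy}+\omega(\psi)=0, \quad (x,y)\in D; \label{p1}\\
& \psi(x,0)=0, \quad \psi(x,\eta(x))=1, \quad x\in\RR; \label{p2}\\
& |\nabla\psi(x,\eta(x))|^2+2\eta(x)=3r, \quad x\in\RR. \label{p3}
\end{align}
A solution is a {\it Stokes wave} if it is periodic and even in $x$, and $\eta$ decreases strictly from a crest to the next trough half a period away. With $\Omega(\tau)=\int_0^\tau\omega$, the {\it flow force} is the quantity
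\begin{equation}
\mathcal S=\int_0^{\eta(x)}\Big[\tfrac12(\psi_y^2-\psi_x^2)-\Omega(\psi)+\Omega(1)+\tfrac32 r-y\Big]\D y , \label{S}
\end{equation}
which does not depend on $x$. It is positive for every shear flow, that is, for every solution independent of $x$.

\subsection{Assumptions and the result}

The critical value of the head is (see \cite{KK3})
\[
r_c=\frac13\min_{s>s_0}\big[s^2-2\Omega(1)+2h(s)\big],\qquad
h(s)=\int_0^1\frac{\D\tau}{\sqrt{s^2-2\Omega(\tau)}},
\]
where $s_0^2=2\max_{[0,1]}\Omega$. It depends only on the restriction of $\omega$ to $[0,1]$. Every shear flow has $r\geq r_c$, whether or not it has counter-currents. Indeed, if $s$ is its speed at the bottom, then $s\geq s_0$, its depth is at least $h(s)$, and the square of its surface speed is $s^2-2\Omega(1)$.

Our only assumption is that a Lipschitz function $\omega_0$ is given on $[0,1]$. An {\it extension} of it is a Lipschitz function $\omega$ on $\RR$ equal to $\omega_0$ on $[0,1]$. All extensions have the same $r_c$ and the same value of
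\[
r_*=\tfrac23\max\{0,-\Omega(1)\},
\]
and the formula for $r_c$ shows that $r_*<r_c$.

\medskip

\noindent{\bf Theorem 1.} {\it Let $\omega_0$ be a Lipschitz function on $[0,1]$.

{\rm (i)} For any extension $\omega$, every solution of \eqref{p1}--\eqref{p3} with bounded $\nabla\psi$ satisfies
\begin{equation}
\limsup_{X\to\infty}\frac1{2X}\int_{-X}^X\eta(x)\,\D x\leq\frac32(r-r_*). \label{nec}
\end{equation}
In particular, $r>r_*$ for every periodic solution.

{\rm (ii)} Let $r_*<r_1\leq r_2$, $0<d<\frac32(r_1-r_*)$ and $\varepsilon>0$. Then there is an extension $\omega$ such that, for every $r\in[r_1,r_2]$, problem \eqref{p1}--\eqref{p3} has a Stokes wave with
\[
|\eta(x)-d|+|\eta_x(x)|<\varepsilon\quad\text{for all }x\in\RR,\qquad \mathcal S<-1/\varepsilon .
\]
If $\omega_0\in C^\infty[0,1]$, one can take $\omega\in C^\infty(\RR)$.}

\medskip

Thus the heads of periodic waves, taken over all extensions, fill exactly the interval $(r_*,\infty)$, and \eqref{nec} is the best possible restriction on their mean depth. The choice $r_*<r_1<r_c=r_2$ answers the question of \cite{KK}.

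\medskip

\noindent{\bf Corollary 1.} {\it Every $\omega_0$ has an extension for which Stokes waves exist when $r=r_c$, and also for an interval of values $r<r_c$, for which there are no shear flows.}

\section{Auxiliary assertions}

Part (ii) of the theorem rests on four lemmas. The first two describe the row of vortices. The third gives a solution in a layer around the row, and the fourth continues it to the free surface and to the bottom.

In this section all functions are even and $2\pi$-periodic in $x$, so they are defined on subsets of the cylinder $\mathcal C=(\RR/2\pi\mathbb Z)\times\RR$. We write $\bar u(y)$ for the mean of $u$ with respect to $x$, and $u^\perp=u-\bar u$. The local elliptic estimates and maximum principles that we use can be found in \cite{GT}.

\subsection{A row of vortices}

\noindent{\bf Lemma 1.} {\it There exist an odd function $f\in C^\infty(\RR)$ and a smooth function $W$ on $\mathcal C$ with the following properties. First, $f=0$ on $[-1,1]$, $0\leq f'\leq 3/2$, and $f''$ is bounded. Second,
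\[
\nabla^2W+f(W)=0,\qquad W(x,-y)=W(x,y)=-W(x+\pi,y).
\]
Third, for some $c_0,c>0$,
\begin{equation}
W=c_0\E^{-|y|}\cos x+O(\E^{-3|y|})\ \ \text{as }|y|\to\infty,\qquad
|W|\geq c\,\E^{-|y|}|\cos x|\ \ \text{on }\mathcal C, \label{W}
\end{equation}
and the asymptotic formula may be differentiated.}

\medskip

\noindent{\it Proof.} Take a smooth convex function $\varphi$ with $\varphi(t)=0$ for $t\leq1$ and $\varphi'(t)=1$ for $t\geq2$, and put $\Phi(t)=\int_0^t\varphi$. Then $0\leq\Phi(t)\leq t^4$, $2\Phi(t)\leq t\varphi(t)$, and $\Phi(t)/t^2\to1/2$ as $t\to+\infty$. Let $\Sigma$ be the strip $|x|<\pi/2$ and $J(u)=\int_\Sigma\Phi(u)$. The spectrum of the Dirichlet Laplacian in $\Sigma$ begins at $1$. Hence there is a non-negative $u_0\in C_0^\infty(\Sigma)$ with $\int|\nabla u_0|^2=1$ and $\int u_0^2>2/3$. Fix $N$ so large that $J(\sqrt N u_0)>N/3$.

We maximize $J$ over $u\in H^1_0(\Sigma)$ with $\int|\nabla u|^2\leq N$. By Steiner symmetrization, a maximizing sequence can be taken non-negative, even in both variables and non-increasing in $|y|$. On the set $\Sigma_j=\Sigma\cap\{j<|y|<j+1\}$, $j\geq1$, its elements satisfy
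\[
\|u\|^2_{L^2(\Sigma_j)}\leq N/j,\qquad
\int_{\Sigma_j}u^4\leq C\|u\|^2_{L^2(\Sigma_j)}\|u\|^2_{H^1(\Sigma_j)} .
\]
Therefore the part of $J(u)$ coming from $|y|>j$ is at most $CN^2/j$. Together with Rellich's theorem, this shows that a weak limit $u$ of the sequence is a maximizer. Since $J(tu)>J(u)$ for $t>1$, we have $\int|\nabla u|^2=N$. Thus $-\nabla^2u=\nu\varphi(u)$, where
\[
0<\nu=N\Big/\int_\Sigma u\varphi(u)\leq\frac N{2J(u)}<\frac32 .
\]

Let $f$ be the odd function equal to $\nu\varphi$ on $[0,\infty)$, and let $W$ be obtained from $u$ by odd reflection in the sides of $\Sigma$. Then $W\in H^1(\mathcal C)$ solves the equation, so it is smooth and tends to zero as $|y|\to\infty$. Consequently, for large $|y|$ it is harmonic and is a series in $\E^{-n|y|}\cos nx$ with odd $n$. The strong maximum principle gives $u>0$ in $\Sigma$, whence the first coefficient $c_0$ is positive. The lower bound in \eqref{W} follows from this expansion for large $|y|$, and from Hopf's lemma for bounded $|y|$. \hfill$\bigcirc$

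\medskip

Choose $y_0$ so that $|W|\leq1/2$ outside $B=\{|y|\leq y_0\}\subset\mathcal C$, and put
\[
V=f'(W),\qquad \mathcal L=\nabla^2+V .
\]
The function $V$ is supported in $B$, even in $y$ and $\pi$-periodic in $x$. We have $\mathcal LW_y=0$. Fix a smooth function $\chi$ supported in $B$ with $\int\chi W_y\neq0$.

\medskip

\noindent{\bf Lemma 2.} {\it {\rm (a)} For $F\in L^2(B)$, extended by zero, there are a function $w=QF$ and a number $\lambda$, both linear in $F$, such that
\[
\mathcal Lw=F+\lambda\chi\ \text{ on }\mathcal C,\qquad
|\lambda|+\sup\frac{|w|}{1+|y|}\leq C\|F\|_{L^2(B)} .
\]

{\rm (b)} The equation $\mathcal L\phi=0$ has solutions $\phi_e$ and $\phi_o$, respectively even and odd in $y$, such that
\[
\phi_j=p_jy+q_j+O(\E^{-2y})\ \text{ as }y\to+\infty,\qquad (p_j,q_j)\neq(0,0),\quad j=e,o .
\]}

\noindent{\it Proof.} We first show that a solution of $\mathcal Lz=0$ tending to zero as $|y|\to\infty$ is a multiple of $W_y$. Suppose that $z$ contains only the modes $\cos nx$ with $n$ in a set $\mathcal N$, and that $\E^{\gamma y}z\in H^2(\mathcal C)$. Since $|(\mathrm i\xi-\gamma)^2-n^2|\geq|\gamma^2-n^2|$ for real $\xi$, the Fourier transform gives
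\begin{equation}
\min_{n\in\mathcal N}|\gamma^2-n^2|\,\|\E^{\gamma y}z\|_{L^2}\leq\|\E^{\gamma y}\nabla^2z\|_{L^2}\leq\tfrac32\|\E^{\gamma y}z\|_{L^2}. \label{gap}
\end{equation}
Because $V$ is $\pi$-periodic, the modes with even $n$ and those with odd $n$ can be treated separately. In the even case $z=O(\E^{-2|y|})$, and \eqref{gap} with $\gamma=\sqrt2$ yields $z=0$. In the odd case, by \eqref{W}, we can subtract a multiple of $W_y$ so that $z=O(\E^{-3y})$ as $y\to+\infty$. Then \eqref{gap} with $\gamma=2$ yields $z=0$.

Let $K$ be the operator that convolves the coefficient of $\cos nx$ with $|y|/2$ if $n=0$, and with $-\E^{-n|y|}/(2n)$ if $n\geq1$. Then $\nabla^2KH=H$ for $H\in L^2(B)$, and $K$ is compact and symmetric on $L^2(B)$. For $w=KH+b_0+b_1y$, the equation in (a) becomes
\begin{equation}
H+VKH+V(b_0+b_1y)-\lambda\chi=F . \label{fred}
\end{equation}
The left-hand side is an operator in $(H,b_0,b_1,\lambda)$ with closed range in $L^2(B)$. If $z$ is orthogonal to this range, then
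\[
z=-K(Vz)\ \text{ on }B,\qquad \int Vz=\int yVz=\int\chi z=0 .
\]
The first equality extends $z$ to a solution of $\mathcal Lz=0$ on $\mathcal C$, and the next two show that this solution decays. So $z$ is a multiple of $W_y$, and $z=0$ by the choice of $\chi$. Hence the operator is onto and has a bounded right inverse, which proves (a).

To prove (b), take $F=0$ and $\lambda=0$ in \eqref{fred}, and let $H$ be $\pi$-periodic in $x$. First take $H$ even in $y$ and $b_1=0$, and then take $H$ odd in $y$ and $b_0=0$. In either case we get a Fredholm operator of index one. Its kernel provides a non-zero $\pi$-periodic solution with at most linear growth. This solution cannot decay, by the first part of the proof. \hfill$\bigcirc$

\medskip

Note that $QF$ is harmonic outside $B$. Hence, for $|y|\geq y_0+1$, the derivative of its mean is bounded by $C\|F\|_{L^2(B)}$, whereas $(QF)^\perp$ and its derivatives are bounded by $C\E^{-|y|}\|F\|_{L^2(B)}$. For $j=e,o$ we put $\theta_j=1$ if $p_j\neq0$, and $\theta_j=0$ otherwise. We shall not need to know which case occurs.

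\subsection{Reformulation of the problem}

Let $\omega_0,r_1,r_2,d,\varepsilon$ be as in theorem~1\,(ii). We write $R=3r/2$, and similarly $R_1,R_2,R_*$, and put
\[
a=d/2,\qquad m=(R_1-R_*-d)/4>0,\qquad E_*=R_*+\Omega(1)=\max\{0,\Omega(1)\}.
\]
For a large number $M$, to be fixed shortly, choose a function $G$ with Lipschitz derivative $g$ such that
\begin{equation}
\begin{array}{ll}
G(t)=\Omega(t+1/2) & \text{for }|t|\leq1/2,\\
G(t)\leq E_*+m & \text{for }1/2\leq|t|\leq2,\\
G(t)\leq-M & \text{for }1/2+1/M\leq|t|\leq2,\\
G(t)=M(t^2-5) & \text{for }2\leq|t|\leq3,\\
g(t)=0 & \text{for }|t|\geq4 .
\end{array} \label{G}
\end{equation}
This is possible because $G(\pm1/2)\leq E_*$. We take $G$ smooth on each of the closed half-lines $\pm t\geq1/2$, and smooth on $\RR$ if $\omega_0$ is smooth. The required extension is
\begin{equation}
\omega(\tau)=g\big(\tau-\tfrac12\big)+k^2A\,f\Big(\frac{\tau-1/2}{A}\Big),\qquad A=\E^{ka}, \label{omega}
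\end{equation}
where $k$ is large. It is Lipschitz and equals $\omega_0$ on $[0,1]$. The wavelength will be $2\pi/k$.

From now on $(x,y)$ denote coordinates stretched by the factor $k$, with the origin on the axis of the row. For $\Psi=\psi-1/2$, problem \eqref{p1}--\eqref{p3} takes the form
\begin{align}
& \nabla^2\Psi+k^{-2}g(\Psi)+Af(\Psi/A)=0\quad\text{for }y_b<y<y_s(x); \label{q1}\\
& \Psi(x,y_b)=-\tfrac12,\qquad \Psi(x,y_s(x))=\tfrac12; \label{q2}\\
& \tfrac12k^2|\nabla\Psi|^2+(y-y_b)/k=R\quad\text{for }y=y_s(x). \label{q3}
\end{align}
Both the constant $y_b$ and the function $y_s$ are unknown, and the original profile is $(y_s-y_b)/k$. The solution will be $AW$ plus a bounded function. By \eqref{W}, the first of these terms is dominant for $|y|<ka$ and negligible beyond this layer.

We now describe the limits, as $k\to\infty$, of the flows above and below the layer. Put $g_\pm(t)=\pm g(\pm t)$. Given numbers $\alpha,\beta$, let $U_\pm(Y)$ solve
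\begin{equation}
U_\pm''+g_\pm(U_\pm)=0,\qquad U_\pm(a)=\alpha\pm\beta,\qquad aU_\pm'(a)=\theta_o\alpha\pm\theta_e\beta . \label{U}
\end{equation}
If $2<\alpha\pm\beta<3$, the conserved quantity $\frac12(U_\pm')^2+G(\pm U_\pm)$ is equal to
\[
E_\pm(\alpha,\beta)=\frac{(\theta_o\alpha\pm\theta_e\beta)^2}{2a^2}+M\big[(\alpha\pm\beta)^2-5\big],
\]
and therefore
\begin{equation}
E_+-E_-=\big(4M+2\theta_o\theta_e/a^2\big)\alpha\beta . \label{sign1}
\end{equation}
Define $0<\alpha_1<\alpha_2$ by
\[
E_\pm(\alpha_1,0)=E_*+3m,\qquad E_\pm(\alpha_2,0)=R_2+\Omega(1)-d+m .
\]
Both numbers tend to $\sqrt5$ as $M\to\infty$. For large $M$ we can thus choose $\beta_0>0$ such that, on the rectangle $\Pi=[\alpha_1,\alpha_2]\times[-\beta_0,\beta_0]$,
\[
2<\alpha\pm\beta<3,\qquad |E_\pm(\alpha,\beta)-E_\pm(\alpha,0)|\leq m/4 .
\]
In particular, $E_*+2m\leq E_\pm<4M$ on $\Pi$ when $M$ is large.

By \eqref{G}, the function $U_\pm$ first moves as a harmonic oscillator with frequency $\sqrt{2M}$, staying below $3$, until it reaches the value $2$. After that it decreases with $U_\pm'\leq-\sqrt{2m}$. It reaches the value $1/2$ at a point $\ell_\pm=\ell_\pm(\alpha,\beta)$ for which
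\[
0<\ell_\pm-a\leq\frac{\pi+3/2}{\sqrt{2M}}+\frac1{M\sqrt{2m}} .
\]
We fix $M$ so large that, on $\Pi$,
\begin{equation}
0<\ell_++\ell_--d<\min\{\varepsilon,m\}/4 . \label{depth}
\end{equation}
The limiting value of the left-hand side of \eqref{q3} will be
\[
R_\infty(\alpha,\beta)=\tfrac12U_+'(\ell_+)^2+\ell_++\ell_-=E_+-\Omega(1)+\ell_++\ell_- .
\]
Our choices give
\begin{equation}
R_\infty(\alpha_1,\beta)\leq R_1-m/2,\qquad R_\infty(\alpha_2,\beta)\geq R_2+m/2\qquad\text{for }|\beta|\leq\beta_0 . \label{sign2}
\end{equation}

Finally, fix $\delta>0$ such that $2<U_\pm<3$ on $[a,a+2\delta]$ for all $(\alpha,\beta)\in\Pi$, and put
\[
y_1=k(a+\delta),\qquad y_2=k(a+2\delta).
\]
Only $k$ remains free. The constants $C,c>0$ and the $O$-terms below are uniform with respect to large $k$ and to the data appearing in the lemmas.

\subsection{Two lemmas on the inner and outer flows}

Let $\Xi$ be the set of pairs $\xi=(\xi_+,\xi_-)$ of functions of $x$ with zero mean and $\|\xi_\pm\|_{C^{2,1/2}}\leq k^{-2}$. We equip $\Xi$ with the topology of uniform convergence, so that it is a compact convex set. Let $\mathcal C_k=\mathcal C\cap\{|y|\leq y_2\}$.

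\medskip

\noindent{\bf Lemma 3.} {\it Let $k$ be large. For every $(\alpha,\beta,\xi)\in\Pi\times\Xi$ there are a number $\lambda$ and a function $\Psi=AW+v\in C(\mathcal C_k)$, of class $C^{2,1/2}$ inside $\mathcal C_k$, which depend continuously on $(\alpha,\beta,\xi)$ and satisfy
\begin{equation}
\nabla^2\Psi+k^{-2}g(\Psi)+Af(\Psi/A)=\lambda\chi . \label{inner}
\end{equation}
Moreover:

{\rm (a)} $|v|+|\nabla^2v|\leq C$ on $\mathcal C_k$, and $|v^\perp|\leq Ck^{-2}$ for $|y|\geq ka$;

{\rm (b)} for $a\leq Y\leq a+2\delta$,
\[
\bar\Psi(\pm kY)=\pm U_\pm(Y)+O(k^{-1}),\qquad k\bar\Psi'(\pm kY)=U_\pm'(Y)+O(k^{-1});
\]

{\rm (c)} $2<\pm\Psi<3$ for $k(a+\delta/2)\leq\pm y\leq y_2$, and
\[
\|\Psi^\perp\|_{C^3(|y\mp y_1|\leq1)}+\|\Psi^\perp(\cdot,\pm y_2)-\xi_\pm\|_{C^3}\leq C\E^{-ck}.
\]}

\noindent{\it Proof.} Put $\hat\phi_j=\phi_j/(p_jka+q_j)$, $j=e,o$. These functions are bounded on $\mathcal C_k$ uniformly in $k$. At $y=ka$ their means are equal to $1$, and the derivatives of their means are $\theta_j/(ka)+O(k^{-2})$.

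For $F\in L^\infty(\mathcal C_k)$, let $u$ be the solution of
\[
\nabla^2u=F,\qquad \bar u(0)=\bar u'(0)=0,\qquad u^\perp(\cdot,\pm y_2)=\xi_\pm .
\]
Then
\begin{equation}
\bar u(y)=\int_0^y(y-t)\bar F(t)\,\D t,\qquad \|u^\perp\|_\infty\leq C\big(\|F\|_\infty+\|\xi\|_\infty\big). \label{u}
\end{equation}
To see the second estimate, note that the harmonic function with the data $\xi_\pm$ is bounded by $\|\xi\|_\infty$. For zero data, the Green's functions of all modes $n\geq1$ are bounded by $\E^{-|y-t|}/2$. This bounds $u^\perp(\cdot,y)$ in $L^2$ uniformly in $y$, and local estimates give the uniform bound.

Now put $w=Q(-Vu)$, let $\lambda$ be the corresponding number from lemma~2, and define
\begin{equation}
T(F)=\alpha\hat\phi_o+\beta\hat\phi_e+u+w . \label{T}
\end{equation}
Then $\mathcal L\,T(F)=F+\lambda\chi$. Hence $\Psi=AW+v$ solves \eqref{inner} provided $v=T(F(v))$, where
\[
F(v)=-k^{-2}g(AW+v)-N(v),\qquad N(v)=A\big[f(W+v/A)-f(W)\big]-Vv .
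\]

Suppose that $\|F\|_\infty\leq(\|g\|_\infty+1)k^{-2}$. Then \eqref{u} and lemma~2 give
\begin{equation}
|\bar u|\leq Ck^{-2}y^2,\qquad |u^\perp|\leq Ck^{-2},\qquad |\lambda|+\frac{|w|}{1+|y|}\leq Ck^{-2}. \label{uw}
\end{equation}
Thus $|T(F)|\leq C_0$ on $\mathcal C_k$, with $C_0$ independent of $k$. On the set of continuous functions with $|v|\leq C_0$, both $|N(v)|$ and the Lipschitz constant of $N$ are $O(1/A)$. So, for large $k$, the map $v\mapsto T(F(v))$ takes this set into itself, and
\[
|F(v_1)-F(v_2)|\leq(\|g'\|_\infty+1)k^{-2}|v_1-v_2| .
\]
We use the norm $\sup\E^{-\kappa|y|/k}|v|$, where $\kappa^2=4(\|g'\|_\infty+1)$. By \eqref{u}, the term $\bar u$ in \eqref{T} has Lipschitz constant at most $1/4$ as a function of $v$. The terms $u^\perp$ and $w$ have Lipschitz constants $O(k^{-2})$ and $O(k^{-1})$, respectively. The map is therefore a contraction, and its fixed point depends continuously on $(\alpha,\beta,\xi)$.

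Interior elliptic estimates give the stated regularity, and also continuity with respect to the data in the interior $C^{2,1/2}$-norms. Assertion (a) follows from \eqref{T} and \eqref{uw}.

The main point is (b). Let $|y|\leq ka$. The function $g(\Psi)$ vanishes unless $A|W|\leq4+C_0$, and by \eqref{W} this requires $|\cos x|\leq C\E^{|y|-ka}$. Consequently,
\begin{equation}
|\bar F(y)|\leq Ck^{-2}\E^{|y|-ka}+CA^{-1}\quad\text{for }|y|\leq ka,\qquad
\int_{-ka}^{ka}|\bar F|\,\D y\leq Ck^{-2}. \label{screen}
\end{equation}
It follows that $\bar u$ and $k\bar u'$ are $O(k^{-1})$ at $y=\pm ka$. The same is true of $\bar w$ and $k\bar w'$, while $\bar W=0$. Comparing \eqref{T} with \eqref{U}, we obtain (b) for $Y=a$.

For $|y|\geq ka$ the function $\Psi$ is bounded, so $f(\Psi/A)=0$. Also $|\Psi^\perp|\leq C(\E^{ka-|y|}+k^{-2})$ there. Averaging \eqref{inner}, we find that
\[
k^2\bar\Psi''+g(\bar\Psi)=O\big(\E^{ka-|y|}+k^{-2}\big).
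\]
The integral of the right-hand side with respect to $Y=|y|/k$ over $[a,a+2\delta]$ is $O(k^{-1})$. Now (b) follows from Gronwall's inequality.

The first assertion in (c) follows from (b) and the last bound on $\Psi^\perp$. Since $g(t)=2Mt$ for $2\leq|t|\leq3$, we then have
\[
\nabla^2\Psi^\perp+2Mk^{-2}\Psi^\perp=0\quad\text{for }k(a+\delta/2)\leq|y|\leq y_2 .
\]
Here the coefficient of $\cos nx$ is a combination of two exponentials with rates at least $n/2$, and it is bounded at both ends of each interval. This gives the estimate near $\pm y_1$. Finally, $\Psi^\perp-\xi_\pm$ at $y=\pm y_2$ is the trace of $(AW+\alpha\hat\phi_o+\beta\hat\phi_e+w)^\perp$, which is exponentially small with all its derivatives. \hfill$\bigcirc$

\medskip

Let $\mathcal K_\pm$ be a small compact neighbourhood of the set
\[
\{(U_\pm(a+\delta),U_\pm'(a+\delta)):(\alpha,\beta)\in\Pi\}.
\]
For $P\in\mathcal K_\pm$, let $U$ be the solution of $U''+g_\pm(U)=0$ with Cauchy data $P$ at $Y=a+\delta$. If the neighbourhood is small enough, then $2<U<3$ on $[a+\delta,a+2\delta]$, and $U$ first reaches $1/2$ at a point $\ell$ where $U'(\ell)\leq-\sqrt m$. This point depends continuously on $P$. Fix a function $\rho\in C_0^\infty(-1,1)$ equal to one near zero.

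\medskip

\noindent{\bf Lemma 4.} {\it Let $C_1,c_1>0$ be given and let $k$ be large. Let $P\in\mathcal K_\pm$, and let $\mu(x)$ have zero mean and satisfy $\|\mu\|_{C^{2,1/2}}\leq C_1\E^{-c_1k}$. Then there are functions $\zeta_\pm(x)$ and $\Psi_\pm(x,y)$, depending continuously on $(P,\mu)$, such that
\begin{align*}
& \nabla^2\Psi_\pm+k^{-2}g_\pm(\Psi_\pm)=0\quad\text{for }y_1<y<k\ell+\zeta_\pm(x),\\
& \Psi_\pm=\tfrac12\quad\text{for }y=k\ell+\zeta_\pm(x),\\
& (\bar\Psi_\pm,k\bar\Psi_\pm')=P,\quad\Psi_\pm^\perp=\mu\quad\text{for }y=y_1 .
\end{align*}
The function $\zeta_-$ is constant, and $\frac12k^2|\nabla\Psi_+|^2+y/k$ is constant on the curve $y=k\ell+\zeta_+(x)$. Moreover,
\begin{equation}
\Psi_\pm\big(x,\,y+\rho(y-k\ell)\zeta_\pm(x)\big)=U(y/k)+z(x,y),\qquad y_1\leq y\leq k\ell, \label{flat}
\end{equation}
where $\|z\|_{C^{2,1/2}}+\|\zeta_\pm\|_{C^{2,1/2}}\leq C\E^{-c_1k/2}$.}

\medskip

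\noindent{\it Proof.} Replace $g_\pm$ by a smooth compactly supported function that coincides with it on $[1/2,\infty)$. This will be justified at the end.

Consider the sign $+$ and omit it from the notation. We regard \eqref{flat} as the definition of $\Psi$ in terms of $(z,\zeta)\in C^{2,1/2}\times C^{2,1/2}$, where $z=0$ for $y=k\ell$. Let $\mathcal G(z,\zeta)$ have the following four components:
\[
\nabla^2\Psi+k^{-2}g(\Psi),\qquad
\Big[\tfrac12k^2|\nabla\Psi|^2+\zeta/k\Big]^\perp_{y=k\ell+\zeta},\qquad
z(\cdot,y_1),\qquad\bar z'(y_1).
\]
The first is pulled back to the fixed strip and belongs to $C^{0,1/2}$. The second belongs to the subspace of $C^{1,1/2}$ consisting of functions with zero mean, and the last two belong to $C^{2,1/2}$ and $\RR$. We must solve $\mathcal G(z,\zeta)=(0,0,\mu,0)$. We have $\mathcal G(0,0)=0$, and the second derivative of $\mathcal G$ is bounded by $Ck^2$ on a ball of fixed small radius.

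To compute the derivative at the origin, put
\[
Z=z-k^{-1}U'(y/k)\rho(y-k\ell)\zeta,\qquad\text{so that}\quad\zeta=-kZ(\cdot,k\ell)/U'(\ell).
\]
The correspondence $(z,\zeta)\mapsto Z$ is an isomorphism onto $C^{2,1/2}$. In terms of $Z$, the components of the derivative are
\[
\nabla^2Z+k^{-2}g'(U)Z,\qquad kU'(\ell)\big[Z_y-\sigma Z\big]^\perp_{y=k\ell},\qquad Z(\cdot,y_1),\qquad\bar Z'(y_1),
\]
where
\[
\sigma=\frac1k\Big[\frac{U''(\ell)}{U'(\ell)}+\frac1{U'(\ell)^2}\Big]=O(k^{-1}).
\]
The coefficients do not depend on $x$, so the problems for $\bar Z$ and $Z^\perp$ separate.

For $\bar Z$ we have a Cauchy problem on an interval of length $O(k)$. By Gronwall's inequality, its solution is bounded by $Ck^2$ times the data. For $Z^\perp$ we have a Dirichlet--Robin problem with the quadratic form
\[
\iint\big(|\nabla Z^\perp|^2-k^{-2}g'(U)(Z^\perp)^2\big)\D x\,\D y-\sigma\int_{y=k\ell}(Z^\perp)^2\D x .
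\]
By Wirtinger's inequality and the trace inequality, this form is at least $\frac12\iint|\nabla Z^\perp|^2$ for large $k$. So this problem is uniquely solvable, and local Schauder estimates bound its solution by a fixed power of $k$ times the data.

Thus $\mathcal G'(0,0)$ has an inverse whose norm is at most a fixed power of $k$. Since $\mu$ is exponentially small, the contraction principle gives a locally unique solution with the stated bound. After an affine change of $y$ taking $[y_1,k\ell]$ to a fixed interval, $\mathcal G$ depends continuously on $P$. Hence the solution is continuous in $(P,\mu)$.

For the sign $-$ we restrict $\zeta$ to constants and drop the second component of $\mathcal G$. The Robin condition for $Z^\perp$ is then replaced by $Z^\perp(\cdot,k\ell)=0$, and the rest is unchanged.

In both cases $U(y/k)-1/2\geq c(k\ell-y)/k$, whereas $|z|\leq C\E^{-c_1k/2}(k\ell-y)$. Hence $\Psi_\pm\geq1/2$, and the replacement of $g_\pm$ has no effect. \hfill$\bigcirc$

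\section{Proof of theorem 1}

\noindent{\it Part} (i). Here we use the original variables. By \eqref{p1}, the vector field
\[
\Big(\psi_x\psi_y,\ \tfrac12(\psi_y^2-\psi_x^2)+\Omega(\psi)\Big)
\]
is divergence-free in $D$, and it is continuous on $\bar D$. On the free surface $\psi_x=-\eta_x\psi_y$. So its flux through the surface, per unit length in $x$, is
\[
\tfrac12|\nabla\psi|^2+\Omega(1)=R-\eta+\Omega(1).
\]
Its upward flux through the bottom is $\psi_y^2/2$. Since $\eta\leq R$ by \eqref{p3} and $\nabla\psi$ is bounded, the fluxes through vertical sections are bounded. Therefore
\[
\int_{-X}^X\big[R+\Omega(1)-\eta\big]\D x=\frac12\int_{-X}^X\psi_y^2(x,0)\,\D x+O(1).
\]
The first term on the right is non-negative. Together with $\eta\leq R$, this gives \eqref{nec}.

\medskip

\noindent{\it Part} (ii). Let $R\in[R_1,R_2]$. Each requirement below that $k$ be large is independent of $R$, so one distribution \eqref{omega} will serve for the whole interval.

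\medskip

{\it Matching the flows.} For $(\alpha,\beta,\xi)\in\Pi\times\Xi$, take $\Psi$ and $\lambda$ from lemma~3. By assertions (b) and (c) of that lemma, the data
\[
P=\big(\pm\bar\Psi(\pm y_1),\,k\bar\Psi'(\pm y_1)\big),\qquad\mu=\pm\Psi^\perp(\cdot,\pm y_1)
\]
are admissible in lemma~4. Let $\Psi_\pm$ be the resulting functions. Then $\Psi_+(x,y)$ is defined between $y_1$ and a curve $y=y_s(x)$, and $-\Psi_-(x,-y)$ is defined between a line $y=y_b$ and $-y_1$. These two functions satisfy \eqref{q1} in their domains, and they satisfy \eqref{q2}. Uniformly in all parameters,
\begin{equation}
y_s/k\to\ell_+(\alpha,\beta),\qquad y_b/k\to-\ell_-(\alpha,\beta),\qquad y_s'\to0\qquad\text{as }k\to\infty . \label{lim}
\end{equation}
The left-hand side of \eqref{q3}, evaluated for $\Psi_+$, is a constant $\tilde R$. It tends uniformly to $R_\infty(\alpha,\beta)$.

Let $\mathcal F(t)=\int_0^tf$ and
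\[
\mathcal E(y)=\frac1{2\pi}\int_{-\pi}^\pi\Big[\tfrac12(\Psi_y^2-\Psi_x^2)+k^{-2}G(\Psi)+A^2\mathcal F(\Psi/A)\Big]\D x .
\]
Multiplying \eqref{inner} by $\Psi_y$ and integrating, we get
\begin{equation}
\mathcal E(y_1)-\mathcal E(-y_1)=\frac\lambda{2\pi}\int_B\chi\Psi_y
=\frac\lambda{2\pi}\Big[A\int_B\chi W_y+O(1)\Big]. \label{force}
\end{equation}
The last bracket is non-zero for large $k$. By lemma~3\,(b) and (c), $k^2\mathcal E(\pm y_1)\to E_\pm(\alpha,\beta)$ uniformly. Put
\[
\Theta=(\Theta_1,\Theta_2)=\big(\tilde R-R,\ k^2[\mathcal E(y_1)-\mathcal E(-y_1)]\big).
\]
By \eqref{sign1} and \eqref{sign2}, for large $k$ and all $\xi\in\Xi$,
\begin{equation}
\Theta_1<0\ \text{ if }\alpha=\alpha_1,\qquad\Theta_1>0\ \text{ if }\alpha=\alpha_2,\qquad\pm\Theta_2>0\ \text{ if }\beta=\pm\beta_0 . \label{faces}
\end{equation}

We define a map of $\Pi\times\Xi$ as follows. The point $(\alpha,\beta)$ is sent to the point of $\Pi$ nearest to $(\alpha,\beta)-\Theta$, and $\xi_\pm$ is sent to
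\[
\pm\Psi_\pm^\perp(\cdot,y_2)-\big[\Psi^\perp(\cdot,\pm y_2)-\xi_\pm\big].
\]
By lemma~3\,(c) and lemma~4, these two functions are exponentially small in $C^{2,1/2}$, so they form an element of $\Xi$. Thus we have a continuous map of a compact convex set into itself. By Schauder's theorem it has a fixed point.

In view of \eqref{faces}, the component $(\alpha,\beta)$ of the fixed point is interior to $\Pi$, and hence $\Theta=0$. This means that $\tilde R=R$ and, by \eqref{force}, that $\lambda=0$.

At the fixed point, consider the difference $\pm\Psi(x,\pm y)-\Psi_\pm(x,y)$ for $y_1\leq y\leq y_2$. Both terms take values in $(2,3)$, so the difference is annihilated by $\nabla^2+2Mk^{-2}$. Its mean has zero Cauchy data at $y_1$. Its other Fourier coefficients vanish at both $y_1$ and $y_2$. Since $2Mk^{-2}<1$, the difference is zero. The three functions therefore fit together into one even periodic solution of \eqref{q1}--\eqref{q3}, which we again call $\Psi$. It is of class $C^{2,1/2}$ up to the boundary. By \eqref{depth} and \eqref{lim}, the corresponding profile satisfies $|\eta-d|+|\eta_x|<\varepsilon$ for large $k$.

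\medskip

{\it Monotonicity of the profile.} Near the line $y=ka$ the function $\Psi$ is bounded in $C^1$, and $\nabla^2v=-k^{-2}g(\Psi)$. By lemma~3\,(a) and Schauder estimates, $v^\perp=O(k^{-2})$ in $C^2$ there. Since $v_x=0$ for $x=0$ and $x=\pi$, formula \eqref{W} gives
\[
\Psi_x(x,ka)=-\big[c_0+O(k^{-2})\big]\sin x<0\quad\text{for }0<x<\pi .
\]

Consider $Z=\Psi_x$ in the domain $D'=\{0<x<\pi,\ ka<y<y_s(x)\}$. It vanishes on the lateral sides, and $|\nabla^2Z|\leq Ck^{-2}|Z|$ almost everywhere. Both $\Psi$ and $H=\frac12|\nabla\Psi|^2+k^{-3}y$ are constant on the free surface, so their gradients are normal to it. Substituting this into $H_x=\nabla\Psi\cdot\nabla Z$, we obtain
\[
\partial_nZ=\frac{\partial_nH}{|\nabla\Psi|^2}\,Z\quad\text{for }y=y_s(x).
\]
The coefficient here is $O(k^{-1})$ by \eqref{flat}. Apply Green's formula to $Z$ and $Z^+=\max\{Z,0\}$. Using the Poincar\'e inequality in $x$ and the trace inequality, we get
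\[
\iint_{D'}|\nabla Z^+|^2\leq Ck^{-2}\iint_{D'}(Z^+)^2+Ck^{-1}\int_{y=y_s}(Z^+)^2\,\D s\leq Ck^{-1}\iint_{D'}|\nabla Z^+|^2 .
\]
Hence $Z\leq0$ for large $k$, and $Z<0$ in $D'$ by the strong maximum principle. If $Z$ vanished at a surface point with $0<x<\pi$, so would $\partial_nZ$, contrary to Hopf's lemma. Since $\Psi_y<0$ on the surface,
\[
y_s'=-\Psi_x/\Psi_y<0\quad\text{for }0<x<\pi ,
\]
and the solution is a Stokes wave.

\medskip

{\it The flow force.} We evaluate \eqref{S} on the line $x=\pi/2$, where $W=W_y=0$. By lemmas~3 and~4, both $\Psi$ and $\Psi_y$ are bounded on this line uniformly in $k$. On the other hand, \eqref{W} shows that $|\Psi_x|\geq cA$ there for $|y|\leq1$. Taking the stretching into account, we find that
\[
\mathcal S\leq Ck^2-ckA^2 ,
\]
which is less than $-1/\varepsilon$ for large $k$. The theorem is proved. \hfill$\bigcirc$

\section{Discussion}

We comment on why the critical bound fails, consider some examples, and indicate what remains open.

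In a shear flow, the stream function has to pass through all values between $0$ and $1$ at a rate fixed by the surface speed. A slow flow must therefore be deep, and this is the origin of $r_c$. In our waves these values are taken only within a narrow, fast jet that meanders between the vortices. By \eqref{screen}, the part $g$ of the vorticity distribution, which contains $\omega_0$, has no effect on the mean flow across the whole layer $|y|<ka$. The flows above and below the layer are linked by the vertical balance of momentum \eqref{force}, and this balance is what survives as condition \eqref{nec}. There are counter-currents along both the bottom and the free surface, and $\psi$ leaves $[0,1]$ on both sides. Hence there is no conflict with the results of \cite{KKL,Lo} for unidirectional flows.

As a first example, let $\omega_0=0$. Then $r_c=1$, as in the irrotational theory, whereas $r_*=0$. For any $r_1\in(0,1)$, theorem~1 gives a smooth distribution vanishing on $[0,1]$ for which Stokes waves exist for all $r\in[r_1,1/r_1]$. Thus the unit discharge can be carried with an arbitrarily small head, although the motion is irrotational wherever $0\leq\psi\leq1$. For $r>1$ these waves violate the lower bound of Benjamin and Lighthill on the flow force. If $d$ is small, they also violate the bound of Keady and Norbury \cite{KN1}, according to which the troughs lie above the level of the supercritical stream.

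Next, let $\omega_0=b$ be a positive constant. Again $r_*=0$, and for $r=2h/3$, where $h=\sqrt{2/b}$, there is a shear flow of depth $h$ with still free surface. Taking $d$ close to $h$, we obtain for every $\varepsilon>0$ an extension and a Stokes wave with the same $r$ for which $0<h-\eta<\varepsilon$ and $|\eta_x|<\varepsilon$. The same holds for the linear and quadratic distributions on $[0,1]$ considered in \cite{KK}. The non-existence theorem of that paper assumes that $\omega'<\pi^2/h^2$ on the whole line. We see that the smallness threshold in it cannot be determined from the values of $\omega$ on the range of the shear flow alone.

If $\omega_0=-b$ is a negative constant, then $r_*=2b/3$ is positive. So in this case a positive threshold persists for all extensions, but it is strictly less than $r_c$.

The extension in theorem~1 is specially constructed. It changes sign and has a large Lipschitz constant, and the pressure within the row is far below atmospheric. The theorem therefore says nothing about a distribution given in advance on the whole line. It would be interesting to characterize the distributions on $\RR$ for which $r_c$ is the true threshold, and to know whether waves with $r<r_c$ can have positive flow force.

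\end{document}
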